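# Interpolation for Circular Proofs in Linear Logic beyond Strong Validity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A proof-relevant interpolation theorem factors a proof through an interpolant so that cut reduction recovers the original proof. Osorio-Valencia and Saurin obtained such a theorem for propositional circular proofs of linear logic with fixed points. They assume a strong form of validity, the existence of a trace manifold, and a condition on the vocabulary of cuts. We remove the first assumption and the restriction to propositional logic: every valid first-order circular proof whose cuts meet the vocabulary condition factors into two valid circular proofs. We then show that neither the condition on cuts nor circularity can be dropped. We give a μMALL sequent that has a circular proof, a cut-free non-wellfounded proof and a finite proof by induction, but no interpolant. Craig interpolation therefore fails for all three proof systems.

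**Keywords:** Circular proofs, Interpolation, Linear logic, Mu-calculus, Parity automata

## 1 Introduction

Interpolation can be asked of a logic or of an individual proof. A logic has Craig interpolation if every provable entailment $A\vdash B$ passes through a formula $I$ in the vocabulary common to $A$ and $B$. A proof of $A\vdash B$ is interpolated, in the *proof-relevant* sense, if it is a reduct of a cut between proofs of $A\vdash I$ and $I\vdash B$. We study both questions for μLL, linear logic with least and greatest fixed points.

**From finite to circular proofs.** Maehara's method computes an interpolant by induction on a cut-free proof. Saurin [20] showed that in linear logic each of its steps can be undone by cut reduction. A circular proof is the unfolding of a finite graph, and must satisfy a global validity condition: every infinite branch carries a valid trace. When such a proof is split in two, each branch is copied into both halves, but each trace goes to only one. The interpolant has to supply the missing traces.

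**The assumptions of circular interpolation.** Osorio-Valencia and Saurin [18] solve this problem for proofs that

1. have a *trace manifold*, a finite certificate stronger than validity;
2. are propositional;
3. have cuts satisfying a vocabulary condition, which covers (semi-)analytic cuts;
4. are circular, rather than arbitrary non-wellfounded proofs.

They present their result as a step towards interpolation for all valid first-order proofs. We show that assumptions 1 and 2 can be removed, and that assumptions 3 and 4 cannot.

**Why an automaton suffices.** A trace manifold names in advance the traces that validate each cycle. Interpolation needs less: it needs to know on which *side* a branch is validated. This is an ω-regular property of the branch. A deterministic parity automaton decides it, and its priorities tell us which binders of the interpolant are μ and which are ν.

**Related works.** We draw on three lines of work.

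**(i) Proof-relevant interpolation:** the notion goes back to Čubrić [7], whose theorem was recently revisited in [13]. Our local transformations are essentially Saurin's [20]. The treatment of cuts, and the idea that the interpolant must progress on the side that lacks a trace, come from [18], which is the closest work to ours.

**(ii) Interpolation and automata for cyclic proofs:** the modal μ-calculus has uniform interpolation [8]. Maehara's method has been adapted to cyclic proofs of modal logics in [21, 1, 15, 11], without proof-relevance. Checking traces by automata, and annotating proofs with the states of a determinised automaton, are established techniques [17, 10], used for interpolation in [11]. Turning a graph with priorities into a fixed-point formula is also classical [2, 12]. We prove the syntactic version that we need.

**(iii) Models of fixed-point logics:** our counterexample uses a Girard quantale [23], the algebraic form of the phase semantics studied for μMALL in [9]. Soundness is proved by the usual signature argument [22]. The observation that nested fixed points over the reals are definable in linear arithmetic is borrowed from Mio and Simpson [16]. To our knowledge, the failure of Craig interpolation for μMALL and μLL is new.

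**Contributions and organisation of the paper.** Section 2 fixes the setting. Section 3 proves proof-relevant interpolation without assumptions 1 and 2, with a size bound and, for cut-free proofs, Lyndon's polarity condition (Theorem 14). Section 4 gives a provable sequent with no interpolant (Theorem 21), and deduces that assumptions 3 and 4 are needed. Section 5 concludes. Three proofs are given in the appendices.

## 2 Background

### 2.1 Circular proofs for first-order linear logic with fixed points

As in [18], the first-order language has neither equality nor function symbols. Fixed points may take first-order parameters.

**Definition 1 (Formulas).** With $\sigma\in\{\mu,\nu\}$, formulas are given by

$$
\begin{aligned}
F::={}& a(\vec x)\mid a^\perp(\vec x)\mid 1\mid\bot\mid 0\mid\top\mid F\otimes F\mid F⅋F\mid F\oplus F\mid F\,\&\,F\\
&\mid\ !F\mid\ ?F\mid\exists xF\mid\forall xF\mid X(\vec y)\mid(\sigma X(\vec x).F)(\vec y),
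\end{aligned}
$$

up to renaming of bound variables. Negation is defined by De Morgan duality. It exchanges μ and ν and leaves $X(\vec y)$ unchanged. The **unfolding** of $(\sigma X(\vec x).F)(\vec y)$ is $F[\sigma X(\vec x).F/X][\vec y/\vec x]$. The **skeleton** $\mathrm{sk}(F)$ is the propositional formula obtained by erasing quantifiers and first-order variables. **μMALL** is the propositional fragment without $!$ and $?$.

Formulas in sequents have no free fixed-point variables. The rules are as follows, where $G$ is a σ-formula with unfolding $G'$, and $x$ is not free in $\Gamma$ in rule $\forall$.

$$
\frac{}{\vdash F^\perp,F}\,\mathsf{ax}\qquad
\frac{\vdash\Gamma,F\quad\vdash F^\perp,\Delta}{\vdash\Gamma,\Delta}\,\mathsf{Cut}\qquad
\frac{}{\vdash 1}\,1\qquad
\frac{\vdash\Gamma}{\vdash\bot,\Gamma}\,\bot\qquad
\frac{}{\vdash\top,\Gamma}\,\top
$$

$$
\frac{\vdash F,\Gamma\quad\vdash F',\Delta}{\vdash F\otimes F',\Gamma,\Delta}\,\otimes\qquad
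\frac{\vdash F,F',\Gamma}{\vdash F⅋F',\Gamma}\,⅋\qquad
\frac{\vdash F_j,\Gamma}{\vdash F_1\oplus F_2,\Gamma}\,\oplus_j\qquad
\frac{\vdash F,\Gamma\quad\vdash F',\Gamma}{\vdash F\,\&\,F',\Gamma}\,\&
$$

$$
\frac{\vdash F,\Gamma}{\vdash\ ?F,\Gamma}\,?\mathsf d\qquad
\frac{\vdash\Gamma}{\vdash\ ?F,\Gamma}\,?\mathsf w\qquad
\frac{\vdash\ ?F,?F,\Gamma}{\vdash\ ?F,\Gamma}\,?\mathsf c\qquad
\frac{\vdash F,?\Gamma}{\vdash\ !F,?\Gamma}\,!
$$

$$
\frac{\vdash F[y/x],\Gamma}{\vdash\exists xF,\Gamma}\,\exists\qquad
\frac{\vdash F,\Gamma}{\vdash\forall xF,\Gamma}\,\forall\qquad
\frac{\vdash G',\Gamma}{\vdash G,\Gamma}\,\sigma
$$

Exchange is implicit, and derivations are identified up to the order of formulas in sequents. Each inference comes with its usual **immediate ancestor** relation, which links an occurrence in the conclusion to the corresponding occurrences in the premises.

**Definition 2 (Pre-proofs).** A **pre-proof** is a possibly infinite derivation tree. It is **circular** if it is the unfolding of a finite rooted graph of inferences, called a **presentation**.

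Any presentation can be turned into a tree with back-edges, as used in [18], by stopping each branch at its first repeated vertex.

**Definition 3 (Traces and validity).** A **trace** on an infinite branch chooses one occurrence in each sequent of a final segment of the branch, each an immediate ancestor of the previous one. It is **valid** if there is a propositional ν-formula $N$ such that:

- **(V1)** $N$ is a subformula of the skeleton of all but finitely many formulas of the trace;
- **(V2)** infinitely often, the formula of the trace has skeleton $N$ and is principal in a ν rule.

A **proof** is a pre-proof in which every infinite branch has a valid trace.

This is the usual condition that the least recurring formula is a ν-formula unfolded infinitely often [5, 18].

We write $r(\pi_1,\dots,\pi_m)$ for the pre-proof that applies rule $r$ to $\pi_1,\dots,\pi_m$.

**Definition 4 (Cut reduction).** We use the following standard steps and their mirror images.

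- *Axiom:* $\mathsf{Cut}(\mathsf{ax},\pi)\to\pi$.
- *Principal steps*, where both cut formulas are principal:
  - $\mathsf{Cut}(\bot(\pi),1)\to\pi$;
  - $\mathsf{Cut}(⅋(\pi),\otimes(\pi_1,\pi_2))\to\mathsf{Cut}(\mathsf{Cut}(\pi,\pi_2),\pi_1)$;
  - $\mathsf{Cut}(\oplus_j(\pi),\&(\pi_1,\pi_2))\to\mathsf{Cut}(\pi,\pi_j)$;
  - $\mathsf{Cut}(r(\pi),r'(\pi'))\to\mathsf{Cut}(\pi,\pi')$ when $(r,r')$ is $(?\mathsf d,!)$ or $(\mu,\nu)$, or is $(\exists,\forall)$ and the witness is the eigenvariable.
- *Commutations:* if the cut formula belongs to the context of $r$, then $\mathsf{Cut}(r(\pi_1,\dots,\pi_m),\pi)\to r(\pi_1',\dots,\pi_m')$. Here $\pi_i'=\mathsf{Cut}(\pi_i,\pi)$ if the $i$-th premise inherits the cut formula, and $\pi_i'=\pi_i$ otherwise. The rule $r$ may be a cut. If $r$ is $!$, then $\pi$ must end with $!$ on its cut formula. If $r$ is $\forall$, its eigenvariable must not be free in the conclusion of $\pi$.

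We write $\pi\to^\omega\pi'$ if $\pi'$ is the result of a finite reduction, or the limit of an infinite one in which the depth of the steps tends to infinity.

All our reductions are given explicitly, so we need no cut-elimination theorem for the first-order system.

### 2.2 Proof-relevant interpolation with trace manifolds

**Definition 5 (Vocabulary and separated cuts).** $\mathrm{Lit}(F)$ is the set of signed predicate symbols ($a$ or $a^\perp$) occurring in $F$, and $\mathrm{Voc}(F)=\mathrm{Lit}(F)\cup\mathrm{Lit}(F^\perp)$. Both extend to lists of formulas.

Consider a presentation of a proof of $\vdash\Gamma,\Delta$. A **cut colouring** declares each of its cuts *left* or *right*. Let $\mathbb C^L$ and $\mathbb C^R$ be the vocabularies of the left and right cut formulas. The cuts are **separated** if some colouring satisfies

$$(\mathrm{Voc}(\Gamma)\cup\mathbb C^L)\cap(\mathrm{Voc}(\Delta)\cup\mathbb C^R)=\mathrm{Voc}(\Gamma)\cap\mathrm{Voc}(\Delta).$$

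This equation restates the most general condition on cuts in [18]. It holds when each cut formula has its vocabulary inside $\mathrm{Voc}(\Gamma)$ or inside $\mathrm{Voc}(\Delta)$, which is how (semi-)analytic cuts are handled there.

**Theorem 6 (Osorio-Valencia and Saurin [18]).** *Let $\mathcal P$ be a propositional circular proof of $\vdash\Gamma,\Delta$ with a trace manifold and separated cuts. There are a formula $I$ with $\mathrm{Voc}(I)\subseteq\mathrm{Voc}(\Gamma)\cap\mathrm{Voc}(\Delta)$ and circular proofs $\mathcal P^L$ of $\vdash\Gamma,I$ and $\mathcal P^R$ of $\vdash I^\perp,\Delta$ such that $\mathsf{Cut}(\mathcal P^L,\mathcal P^R)\to^\omega\mathcal P$.*

Trace manifolds play no part in our construction. Appendix A.1 recalls what we need about them for the comparison.

## 3 Proof-relevant interpolation for valid circular proofs

We first check that assumption 1 is a real restriction, which cannot be lifted by choosing a better presentation.

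**Proposition 7.** *There is a cut-free propositional circular proof no presentation of which has a trace manifold or is strongly valid in the sense of [18].*

The proof is in Appendix A.1.

For the rest of the section, fix a presentation of a circular proof $\mathcal P$ of $\vdash\Gamma,\Delta$ and a cut colouring. Let $n$ be the number of vertices and $w\ge1$ a bound on the length of sequents. Let $\mathcal N$ be the set of skeletons of principal formulas of ν rules, and put $k=2w(|\mathcal N|+1)$. Let $\vec z$ list the first-order variables that are free in some sequent.

### 3.1 Ascending phase with priorities

Colour $\Gamma$ left and $\Delta$ right. Give both formulas of each cut the colour of that cut, and propagate colours along the ancestor relation. Every trace is then entirely left or entirely right.

**Definition 8 (Parity decoration).** A **parity decoration** of $\mathcal P$ is a presentation $U$ in which each vertex $u$ carries a split $\vdash\Gamma_u,\Delta_u$ of its sequent and a priority $\Omega(u)\in\mathbb N$, such that:

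1. every vertex is reachable from the root, and the splits unfold to the colouring just described;
2. an infinite path from the root has a valid left trace if and only if the largest priority it meets infinitely often is even.

**Theorem 9 (Piterman [19]).** *From a nondeterministic Büchi automaton with at most $k$ states one can construct an equivalent complete deterministic parity automaton with $2^{O(k\log k)}$ states.*

We use the convention that a parity automaton accepts when the largest priority seen infinitely often is even.

**Lemma 10.** *$\mathcal P$ has a parity decoration with at most $n\cdot2^{O(k\log k)}$ vertices.*

*Proof.* The split of the conclusion of an inference determines the splits of its premises. So the reachable pairs (vertex, split) form a presentation $G$ of the coloured proof, with at most $n2^w$ vertices.

We define a Büchi automaton that reads edges of $G$. Its states are an initial state $\star$ and the triples $(j,N,b)$ with $1\le j\le w$, $N\in\mathcal N$ and $b\in\{0,1\}$. The triples with $b=1$ are accepting. On an edge from $x$ to $x'$ it has the following moves.

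- From $\star$ it may stay in $\star$, or go to any $(j',N,0)$ such that $j'$ is a left position of $x'$.
- From $(j,N,b)$ it may go to $(j',N,b')$ if position $j'$ of $x'$ is an immediate ancestor of position $j$ of $x$, and $N$ is a subformula of the skeleton of the formula at $j$. Here $b'=1$ exactly when that formula has skeleton $N$ and is principal in a ν rule.

An accepting run on a path from the root describes a left trace satisfying (V1) and (V2). Conversely, a suitable final segment of any valid left trace yields an accepting run.

The automaton has at most $k$ states. Determinise it by Theorem 9, and let $U$ be the reachable part of its product with $G$. A vertex of $U$ takes its inference and split from $G$, and its priority from the automaton. Since the automaton is deterministic and complete, $U$ has the same unfolding as $G$. ∎

### 3.2 From priorities to fixed-point formulas

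We shall attach one equation to each vertex of $U$. For proof-relevance, the solutions must satisfy these equations syntactically, by a single unfolding.

Take fresh fixed-point variables $X_1,\dots,X_m$. Abbreviate $X_i(\vec z)$ to $X_i$, and $(\sigma X_i(\vec z).F)(\vec z)$ to $\sigma X_i.F$. If the free first-order variables of $F$ are among $\vec z$, the predicate $\sigma X_i(\vec z).F$ has none. Substituting it for $X_i$ therefore amounts to replacing the abbreviation $X_i$ textually by $\sigma X_i.F$, and we can calculate as in the propositional case.

**Lemma 11.** *Let $\sigma_1,\dots,\sigma_m\in\{\mu,\nu\}$. Let $K_1,\dots,K_m$ be formulas whose free variables are among $\vec z,X_1,\dots,X_m$, in which each $X_j$ occurs only with arguments $\vec z$ and outside fixed-point binders. Write $i\rightsquigarrow j$ if $X_j$ occurs in $K_i$. There are formulas $I_1,\dots,I_m$, with free variables among $\vec z$, such that:*

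1. *$I_i$ is a $\sigma_i$-formula whose unfolding is $K_i\langle I\rangle$, the result of replacing every $X_j$ by $I_j$ in $K_i$;*
2. *$\mathrm{Lit}(I_i)\subseteq\bigcup_j\mathrm{Lit}(K_j)$;*
3. *if $i_0\rightsquigarrow i_1\rightsquigarrow\cdots$ and $h$ is the largest index occurring infinitely often, then $\mathrm{sk}(I_h)$ is a subformula of $\mathrm{sk}(I_{i_t})$ for all large $t$.*

*Proof.* We eliminate the variables in increasing order, writing substitutions on the right. Let $\eta_0$ be the identity and put

$$G_i=\sigma_iX_i.(K_i\eta_{i-1}),\qquad\theta_i=[G_i/X_i],\qquad\eta_i=\eta_{i-1}\theta_i,\qquad I_i=X_i\eta_m.$$

By induction on $h$, in $G_h$, $K_i\eta_h$ and $X_i\eta_h$ the variable $X_j$ can be free only if $j>h$, and bound only if $j\le h$. So these substitutions capture no fixed-point variable, and $I_i$ has no free one. Item 2 is immediate.

We claim:

$(*)$ for $i\le h$, $X_i\eta_h$ is a $\sigma_i$-formula with unfolding $K_i\eta_h$.

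For $h=i$ we have $X_i\eta_i=G_i$, whose unfolding is $K_i\eta_{i-1}\theta_i=K_i\eta_i$. The claim passes from $h$ to $h+1$ because capture-free substitution commutes with unfolding. Taking $h=m$ gives item 1.

For item 3, consider the $t$ such that $i_s\le h$ for all $s\ge t$. We show that $X_h$ is free in $X_{i_t}\eta_{h-1}$, by induction on the distance from $t$ to the next occurrence of $h$.

- If $i_t=h$, this formula is $X_h$.
- If $i_t<h$, then by $(*)$ it has the same free fixed-point variables as its unfolding $K_{i_t}\eta_{h-1}$. That unfolding contains $X_{i_{t+1}}\eta_{h-1}$ outside any fixed-point binder, and the induction hypothesis applies.

Applying $\theta_h\cdots\theta_m$ turns $X_{i_t}\eta_{h-1}$ into $I_{i_t}$, and turns a free occurrence of $X_h$ in it into an occurrence of $I_h$. ∎

### 3.3 Descending phase

Let $U$ be a parity decoration, with one variable $X_u$ for each vertex. Let $u$ have rule $r$ and premises $u_i$, of which there are at most two.

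An axiom is **crossing** if its formulas have different colours. The **active** side at $u$ is the side of the principal formula, of the cut formulas, or of both formulas of a non-crossing axiom. For a crossing axiom we declare the left side active. The other side is **passive**.

The table associates a formula $H(J_1,J_2)$ with $u$. Its last two columns are explained in Appendix A.2.

| | Rule $r$ | $H$ | Active side | Passive side |
|---|---|---|---|---|
| 1 | $⅋,\bot,\oplus_j,?\mathsf d,?\mathsf w,?\mathsf c,\exists,\mu,\nu$ | $J_1$ | $r(\alpha_1)$ | $\beta_1$ |
| 2 | $\forall$, with eigenvariable $y$ | $\exists yJ_1$ | $r(\exists(\alpha_1))$ | $\forall(\beta_1)$ |
| 3 | $!$ | $?J_1$ | $r(?\mathsf d(\alpha_1))$ | $!(\beta_1)$ |
| 4 | $\&$ | $J_1\oplus J_2$ | $r(\oplus_1(\alpha_1),\oplus_2(\alpha_2))$ | $\&(\beta_1,\beta_2)$ |
| 5 | $\otimes$, $\mathsf{Cut}$ | $J_1⅋J_2$ | $⅋(r(\alpha_1,\alpha_2))$ | $\otimes(\beta_1,\beta_2)$ |
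| 6 | $1$, non-crossing axiom | $\bot$ | $\bot(r)$ | $1$ |
| 7 | $\top$ | $0$ | $r$ | $\top$ |
| 8 | axiom with $F^\perp$ left and $F$ right | $F$ | $\mathsf{ax}$ | $\mathsf{ax}$ |

Put $K_u=H(X_{u_1},X_{u_2})$ if the left side is active, and $K_u=H(X_{u_1},X_{u_2})^\perp$ otherwise. Then $X_v$ occurs in $K_u$ exactly when $v$ is a premise of $u$.

**Lemma 12.** *Let $(I_v)_{v\in U}$ be formulas without free fixed-point variables. There are derivations of at most three inferences each,*

- *$\lambda_u$ of $\vdash\Gamma_u,K_u\langle I\rangle$, with one open premise $\vdash\Gamma_{u_i},I_{u_i}$ for each $i$, and*
- *$\rho_u$ of $\vdash K_u\langle I\rangle^\perp,\Delta_u$, with one open premise $\vdash I_{u_i}^\perp,\Delta_{u_i}$ for each $i$,*

*with the following properties.*

1. *For any pre-proofs $L_i,R_i$ of the open premises, $\mathsf{Cut}(\lambda_u(\vec L),\rho_u(\vec R))$ reduces in finitely many steps to the inference of $u$ applied to the pre-proofs $\mathsf{Cut}(L_i,R_i)$.*
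2. *In $\lambda_u$, the ancestor relation between $\Gamma_u$ and $\Gamma_{u_i}$ is that of $U$. The only inference acting on these formulas is one copy of $r$, present when the left side is active.*
3. *In $\lambda_u$, a chain of immediate ancestors leads from $K_u\langle I\rangle$ to the formula $I_{u_i}$ of the $i$-th open premise. All its members have $I_{u_i}$ as a subformula.*

*Items 2 and 3 hold symmetrically for $\rho_u$.*

The proof checks the eight rows and is given in Appendix A.2.

### 3.4 Proof-relevant interpolation with cuts

Following [18], we first allow arbitrary cuts and let them contribute to the vocabulary of the interpolant.

**Theorem 13 (Weak interpolation for circular proofs).** *From a presentation of a first-order circular proof $\mathcal P$ of $\vdash\Gamma,\Delta$ and any cut colouring, one can construct a formula $I$ and circular proofs $\mathcal P^L$ of $\vdash\Gamma,I$ and $\mathcal P^R$ of $\vdash I^\perp,\Delta$ such that:*

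1. *$\mathrm{Lit}(I)\subseteq(\mathrm{Lit}(\Gamma^\perp)\cup\mathbb C^L)\cap(\mathrm{Lit}(\Delta)\cup\mathbb C^R)$, and every free variable of $I$ is free in both $\Gamma$ and $\Delta$;*
2. *$\mathsf{Cut}(\mathcal P^L,\mathcal P^R)\to^\omega\mathcal P$;*
3. *the cut formulas of $\mathcal P^L$ and $\mathcal P^R$ are cut formulas of $\mathcal P$, and if $\mathcal P$ is propositional, or in μMALL, so are $\mathcal P^L$ and $\mathcal P^R$;*
4. *$\mathcal P^L$ and $\mathcal P^R$ have presentations with at most $n\cdot2^{O(k\log k)}+|\vec z|$ vertices.*

*Proof.* **Construction.** Take $U$ from Lemma 10, with root $o$. Number its vertices $1,\dots,m$ in order of nondecreasing priority. Put

$$\sigma_u=\mu\ \text{ if }\Omega(u)\text{ is even},\qquad\sigma_u=\nu\ \text{ if }\Omega(u)\text{ is odd}.$$

Apply Lemma 11 to the $K_u$ and $\sigma_u$ to obtain formulas $I_u$. Write $\bar\sigma$ for the dual of $\sigma$. By Lemmas 11(1) and 12, the equations

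$$L_u=\sigma_u\big(\lambda_u((L_{u_i})_i)\big),\qquad R_u=\bar\sigma_u\big(\rho_u((R_{u_i})_i)\big)$$

define pre-proofs $L_u$ of $\vdash\Gamma_u,I_u$ and $R_u$ of $\vdash I_u^\perp,\Delta_u$. Each of the two families is presented by a graph with at most $4m$ vertices.

Let $\vec x$ list the variables of $\vec z$ that are not free in $\Gamma$. Let $\vec y$ list those that are free in $\Gamma$ but not in $\Delta$. Put $I=\exists\vec y\,\forall\vec x\,I_o$. We obtain $\mathcal P^L$ from $L_o$ by applying $\forall$ to $\vec x$ and then $\exists$ to $\vec y$. We obtain $\mathcal P^R$ from $R_o$ by applying $\exists$ to $\vec x$ and then $\forall$ to $\vec y$. Each $\exists$ rule takes the quantified variable itself as witness. The eigenvariable conditions hold by the choice of $\vec x$ and $\vec y$. Items 3 and 4 follow from the construction.

**Validity.** The infinite branches of $\mathcal P^L$ correspond to the infinite paths $v_0v_1\cdots$ of $U$ from the root, and so do those of $\mathcal P^R$. Fix such a path, and let $h$ be the largest vertex it visits infinitely often. By the choice of numbering, $\Omega(h)$ is the largest priority it meets infinitely often.

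By Lemma 12(3), the branch of $\mathcal P^L$ has a trace passing through $I_{v_0},I_{v_1},\dots$, in which every formula strictly between $I_{v_t}$ and $I_{v_{t+1}}$ contains $I_{v_{t+1}}$. By Lemma 11(3), $\mathrm{sk}(I_h)$ is a subformula of all but finitely many skeletons on this trace. Moreover $I_h$ is unfolded at every visit to $h$. So this trace is valid if $\sigma_h=\nu$. Negation preserves the subformula relation, so the dual trace in $\mathcal P^R$ is valid if $\sigma_h=\mu$.

By Lemma 12(2), a left trace of the path reappears in $\mathcal P^L$ with the same unfoldings and the same formulas, some of them repeated. A right trace reappears in $\mathcal P^R$ in the same way. There are two cases.

- If $\Omega(h)$ is even, the path has a valid left trace, which validates the branch of $\mathcal P^L$. Since $\sigma_h=\mu$, the interpolant validates the branch of $\mathcal P^R$.
- If $\Omega(h)$ is odd, the path has no valid left trace. As $\mathcal P$ is a proof, it has a valid right trace, which validates the branch of $\mathcal P^R$. Since $\sigma_h=\nu$, the interpolant validates the branch of $\mathcal P^L$.

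**Vocabulary.** By Lemma 11(2), every literal of $I$ occurs in the right formula $F$ of a crossing axiom. Passing to an ancestor creates no literal. So left formulas have their literals in $\mathrm{Lit}(\Gamma)\cup\mathbb C^L$, and right formulas have theirs in $\mathrm{Lit}(\Delta)\cup\mathbb C^R$. Applying this to $F^\perp$ and $F$ gives the inclusion in item 1. The condition on free variables holds by the definition of $I$.

**Reduction.** Principal quantifier steps reduce $\mathsf{Cut}(\mathcal P^L,\mathcal P^R)$ to $\mathsf{Cut}(L_o,R_o)$. For every $u$, one principal μ/ν step followed by Lemma 12(1) reduces $\mathsf{Cut}(L_u,R_u)$ to the inference of $u$ applied to the $\mathsf{Cut}(L_{u_i},R_{u_i})$.

Apply this in rounds, round $j\ge0$ treating the finitely many subtrees at depth $j$. After round $j$, the inferences at depth at most $j$ are those of $\mathcal P$, and all later steps take place at greater depth. The limit is therefore $\mathcal P$. ∎

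**Theorem 14 (Proof-relevant interpolation for circular proofs).** *Let $\mathcal P$ be any first-order circular proof of $\vdash\Gamma,\Delta$ with separated cuts. Then the conclusions of Theorem 13 hold with*

$$\mathrm{Voc}(I)\subseteq\mathrm{Voc}(\Gamma)\cap\mathrm{Voc}(\Delta).$$

*If $\mathcal P$ is cut-free, so are $\mathcal P^L$ and $\mathcal P^R$, and $\mathrm{Lit}(I)\subseteq\mathrm{Lit}(\Gamma^\perp)\cap\mathrm{Lit}(\Delta)$.*

*Proof.* Apply Theorem 13 to a colouring that witnesses Definition 5. If $\mathcal P$ is cut-free, then $\mathbb C^L=\mathbb C^R=\emptyset$. ∎

With no side condition on validity left, we can characterise the sequents that have an interpolant. Call a cut **mixed** if the vocabulary of its formula meets both $\mathrm{Voc}(\Gamma)\setminus\mathrm{Voc}(\Delta)$ and $\mathrm{Voc}(\Delta)\setminus\mathrm{Voc}(\Gamma)$.

**Corollary 15.** *The following are equivalent:*

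1. *$\vdash\Gamma,\Delta$ has a circular proof without mixed cuts;*
2. *for some $I$ with $\mathrm{Voc}(I)\subseteq\mathrm{Voc}(\Gamma)\cap\mathrm{Voc}(\Delta)$, both $\vdash\Gamma,I$ and $\vdash I^\perp,\Delta$ have circular proofs.*

*Proof.* To *erase* a predicate symbol $a$, replace every $a(\vec x)$ by $1$ and every $a^\perp(\vec x)$ by $\bot$. This preserves inferences, circularity, (V1) and (V2).

Assume 1, and erase the symbols outside $\mathrm{Voc}(\Gamma,\Delta)$. Each cut formula now has its vocabulary inside $\mathrm{Voc}(\Gamma)$ or inside $\mathrm{Voc}(\Delta)$, so Theorem 14 gives 2.

Assume 2. Erase the symbols outside $\mathrm{Voc}(\Gamma)$ in the first proof and those outside $\mathrm{Voc}(\Delta)$ in the second. Cutting the results on $I$ gives 1. ∎

## 4 Failure of interpolation with arbitrary cuts

We now show that some provable sequents have no interpolant. We write $F_1,\dots,F_m\vdash G$ for $\vdash F_1^\perp,\dots,F_m^\perp,G$, and $F\multimap G$ for $F^\perp⅋G$.

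We also consider Baelde's **finitary system** [3]. Its proofs are finite, and the ν rule is replaced by induction. In the presence of cut, induction can be stated as follows: from $F[S/X]\vdash S$, infer $\mu X.F\vdash S$.

### 4.1 A sequent with two private counters

Take propositional atoms $a_1,a_2,c_1,c_2,p,q$. For $i=1,2$ define

$$
\begin{aligned}
A_i&=\nu Y.\ c_i\,\&\,(p\multimap(a_i\otimes Y)), &\qquad A&=\mu X.\ (A_1\,\&\,A_2)\oplus(p\otimes X),\\
B_i&=\mu Y.\ c_i\oplus(q\otimes(a_i\otimes Y)), &\qquad B&=\mu X.\ (B_1\,\&\,B_2)\oplus(q\multimap X).
\end{aligned}
$$

Informally, both $A$ and $B$ describe the infinite sum $\bigoplus_n\big((a_1^{\otimes n}\otimes c_1)\,\&\,(a_2^{\otimes n}\otimes c_2)\big)$. To keep the two exponents equal, $A$ counts with $p$ and $B$ counts with $q$. An interpolant may use neither.

**Lemma 16.** *In μMALL, the sequent $A\vdash B$ has (a) a cut-free proof, (b) a circular proof with a trace manifold, and (c) a proof in the finitary system.*

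*Proof.* For any context $\Theta$, the following rules have finite cut-free derivations:

$$
\frac{}{A_i\vdash B_i}\,D_0\qquad
\frac{A_i,\Theta\vdash B_i}{A_i,p,q,\Theta\vdash B_i}\,D_1\qquad
\frac{A_1,\Theta\vdash B_1\qquad A_2,\Theta\vdash B_2\qquad A,p,q,\Theta\vdash B}{A,\Theta\vdash B}\,D_2
$$

We describe them from the conclusion upwards.

- For $D_0$, unfold both formulas and select $c_i$ on each side.
- For $D_1$, unfold $A_i$, select its second conjunct and apply it to $p$. This leaves $a_i,A_i,q,\Theta\vdash B_i$. Unfold $B_i$, select its second disjunct, and use axioms on $q$ and $a_i$.
- For $D_2$, unfold $A$ and split into two cases. In the case $A_1\,\&\,A_2$, unfold $B$, select $B_1\,\&\,B_2$, and use $A_i$ to prove $B_i$. In the case $p\otimes A$, unfold $B$ and select $q\multimap B$.

(a) Let $\Theta_n$ consist of $n$ copies each of $p$ and $q$. Rules $D_0$ and $D_1$ give finite proofs of $A_i,\Theta_n\vdash B_i$. Stacking $D_2$ for $\Theta_0,\Theta_1,\dots$ gives a pre-proof of $A\vdash B$ with a single infinite branch. The ν-formula $A^\perp$ has a valid trace on it.

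(b) Let $C=\mu Z.\ 1\oplus(p\otimes(q\otimes Z))$. The sequents $\vdash C$ and $p,q,C\vdash C$ have finite proofs.

To prove $A_i,C\vdash B_i$, unfold $C$. Close the first case by $D_0$. Close the second by $D_1$ with $\Theta=C$, followed by a back-edge.

To prove $A,C\vdash B$, use $D_2$ with $\Theta=C$. Its third premise follows by cutting $p,q,C\vdash C$ against a back-edge to $A,C\vdash B$. A last cut with $\vdash C$ gives $A\vdash B$.

This graph has three simple cycles, and they are pairwise disjoint. Each carries a valid trace that returns to its starting occurrence, $C^\perp$ or $A^\perp$. These traces form a trace manifold.

(c) The derivations $D_0$ and $D_1$ contain no ν rule. Induction with $S=A_i\multimap B_i$, using $D_0$ and $D_1$ with $\Theta=S$, proves $C\vdash S$. Hence $A_i,C\vdash B_i$.

Next apply induction to $A$ with $S=C\multimap B$. Its premise is proved by the two cases of $D_2$. The second case ends in $S,p,q,C\vdash B$, which follows from $p,q,C\vdash C$. This gives $A,C\vdash B$, and we cut with $\vdash C$. ∎

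### 4.2 A model with a definable subalgebra

Let $\mathbb E=[-\infty,+\infty]$, with the convention $(-\infty)+(+\infty)=-\infty$. Addition on $\mathbb E$ is associative and commutative, and distributes over all suprema.

**Definition 17 (The model).** Let $\mathbb M$ be the complete lattice of functions $\mathbb R^2\to\mathbb E$, ordered pointwise. Let $\mathbf 1$ take the value $0$ at the origin and $-\infty$ elsewhere. Put

$$(f\otimes g)(u)=\sup_{v+v'=u}\big(f(v)+g(v')\big),\qquad f^\perp(u)=-f(-u).$$

Let $!f$ be $\mathbf 1$ if $\mathbf 1\le f$, and the least element otherwise. Interpret $1$ by $\mathbf 1$, and $\oplus,\&,0,\top$ by the lattice operations. Interpret $⅋,\bot,?$ by duality, and μ and ν by least and greatest fixed points.

A valuation of the atoms gives each formula $F$ a value $[\![F]\!]$. A first-order formula is interpreted by its skeleton. A sequent $\vdash F_1,\dots,F_m$ is **true** if $\mathbf 1\le[\![F_1]\!]⅋\cdots⅋[\![F_m]\!]$.

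The product $\otimes$ is associative and commutative, has unit $\mathbf 1$ and distributes over suprema. Negation is an order-reversing involution. We have $f\otimes g\le\mathbf 1^\perp$ iff $f(v)+g(-v)\le0$ for all $v$, that is, iff $f\le g^\perp$.

Thus $\mathbb M$ is a commutative Girard quantale. The axiom, cut, multiplicative and additive rules preserve truth, $⅋$ distributes over infima, and $F\vdash G$ is true iff $[\![F]\!]\le[\![G]\!]$. Negation exchanges least and greatest fixed points, so $[\![F^\perp]\!]=[\![F]\!]^\perp$ when $F$ has no free fixed-point variable.

The $?$ rules preserve truth because $!f\le f$, $!f\le\mathbf 1$ and $!f=\,!f\,\otimes\,!f$. For the $!$ rule, a product $g$ of values of $!$ is either $\mathbf 1$ or the least element, so $g\le f$ implies $g\le\,!f$.

**Lemma 18 (Soundness).** *A sequent that has a proof, circular or not, is true under every valuation. The same holds for the finitary system.*

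The proof is in Appendix B.

Partition $\mathbb R^2$ into four **cells**: the origin, the rest of the horizontal axis, the rest of the vertical axis, and the complement of the axes. Let $\mathbb T\subseteq\mathbb M$ consist of the functions that are constant on each cell. We identify $\mathbb T$ with $\mathbb E^4$, and code elements of $\mathbb E$ by pairs of reals: $x$ by $(0,x)$, and $\pm\infty$ by $(\pm1,0)$.

**Definable** will mean first-order definable with parameters in $(\mathbb R,+,<)$. By quantifier elimination for divisible ordered abelian groups [14, §3.1], every definable subset of $\mathbb R$ is a finite union of points and intervals.

**Lemma 19.** *Let $F$ be a propositional formula. If its atoms and free variables take values in $\mathbb T$, then $[\![F]\!]\in\mathbb T$, and $[\![F]\!]$ is a definable function of those values.*

*Proof.* The cells are the orbits of the group of linear maps $(x,y)\mapsto(sx,s'y)$ with $s,s'\ne0$. So every cell $O$ satisfies $O=-O$, and a sum $O'+O''$ of cells is a union of cells. For $f,g\in\mathbb T$, it follows that $f^\perp$ and $f\otimes g$ lie in $\mathbb T$, with

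$$f^\perp(O)=-f(O),\qquad(f\otimes g)(O)=\max\{f(O')+g(O''):O\subseteq O'+O''\}.$$

The set $\mathbb T$ also contains $\mathbf 1$, and is closed under $!$ and under arbitrary suprema and infima. The order and all the connectives are definable on $\mathbb T$.

We argue by induction on $F$, and only the fixed points remain. Consider $\mu X.G$, and let $\varphi:\mathbb M\to\mathbb M$ be the monotone map given by $G$. By the induction hypothesis, $\varphi$ preserves $\mathbb T$. Its transfinite iteration from the least element therefore stays in $\mathbb T$, and so its least fixed point lies in $\mathbb T$.

That fixed point is then the least $f\in\mathbb T$ with $\varphi(f)\le f$. This is a first-order condition on $f$ and the values of the atoms and free variables. The case of ν is dual. ∎

### 4.3 Non-existence of an interpolant

Put $\varepsilon_1=1$, $\varepsilon_2=-1$, $e_1=(1,0)$ and $e_2=(0,1)$. For each $t\in\mathbb R$, consider the following valuation.

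- $a_i$ is $\varepsilon_i$ at the origin and $-\infty$ elsewhere.
- $c_i$ is $-\varepsilon_it$ at the origin, $+\infty$ on the rest of the horizontal axis, and $-\infty$ elsewhere.
- $p$ is $0$ at $e_1$ and $-\infty$ elsewhere.
- $q$ is $0$ at $e_2$ and $-\infty$ elsewhere.

The four shared atoms take values in $\mathbb T$, while $p$ and $q$ do not. Write $[\![F]\!]_t$ for the value of $F$.

**Lemma 20.** $[\![A]\!]_t(0)=[\![B]\!]_t(0)=-\min_{n\in\mathbb N}|n-t|$.

*Proof.* For every $f\in\mathbb M$,

$$(p\otimes f)(u)=f(u-e_1),\qquad(p\multimap f)(u)=f(u+e_1),\qquad(a_i\otimes f)(u)=f(u)+\varepsilon_i.$$

The same holds for $q$ with $e_2$ in place of $e_1$. Hence the map defining $A_i$ preserves nonempty infima, and the maps defining $B_i$, $A$ and $B$ preserve nonempty suprema. All these fixed points are therefore reached in ω steps:

$$
\begin{aligned}
[\![A_i]\!]_t(u)&=\inf_{m\in\mathbb N}\big(m\varepsilon_i+c_i(u+me_1)\big), &\quad [\![A]\!]_t(u)&=\sup_{n\in\mathbb N}\min_i\,[\![A_i]\!]_t(u-ne_1),\\
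[\![B_i]\!]_t(u)&=\sup_{m\in\mathbb N}\big(m\varepsilon_i+c_i(u-me_2)\big), &\quad [\![B]\!]_t(u)&=\sup_{n\in\mathbb N}\min_i\,[\![B_i]\!]_t(u+ne_2).
\end{aligned}
$$

In $[\![A_i]\!]_t(-ne_1)$, every term with $m\ne n$ is $+\infty$. In $[\![B_i]\!]_t(ne_2)$, every term with $m\ne n$ is $-\infty$. Both values thus equal $\varepsilon_i(n-t)$, whose minimum over $i$ is $-|n-t|$. ∎

**Theorem 21 (Failure of interpolation).** *Let $I$ be any formula whose predicate symbols are among $a_1,a_2,c_1,c_2$. It may contain exponentials and quantifiers. Then $!A\vdash I$ and $!I\vdash B$ are not both provable, whether by non-wellfounded proofs with arbitrary cuts or in the finitary system. In particular, $A\vdash I$ and $I\vdash B$ are not both provable.*

*Proof.* Suppose that $!A\vdash I$ and $!I\vdash B$ are provable. By Lemma 18 and the definition of $!$, for every $t$,

$$\mathbf 1\le[\![A]\!]_t\ \Longrightarrow\ \mathbf 1\le[\![I]\!]_t\ \Longrightarrow\ \mathbf 1\le[\![B]\!]_t.$$

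The inequality $\mathbf 1\le f$ means $f(0)\ge0$. By Lemma 20, the first and last statements are both equivalent to $t\in\mathbb N$. Hence

$$\mathbb N=\{t\in\mathbb R:[\![I]\!]_t(0)\ge0\}.$$

The values of $a_1,a_2,c_1,c_2$ lie in $\mathbb T$ and depend definably on $t$. By Lemma 19 applied to $\mathrm{sk}(I)$, the set on the right is definable. This is impossible, since $\mathbb N$ is not a finite union of points and intervals.

The last claim follows because $?\mathsf d$ derives $!A\vdash I$ from $A\vdash I$, and $!I\vdash B$ from $I\vdash B$. ∎

**Corollary 22.**

1. *Craig interpolation fails for μMALL and for propositional μLL, in each of the finitary, circular and non-wellfounded systems. It also fails for the first-order circular and non-wellfounded systems of Section 2.*
2. *Theorem 14 becomes false if the cuts are not required to be separated, even for μMALL proofs with a trace manifold.*
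3. *Theorem 14 becomes false if $\mathcal P$ is not required to be circular, even if $\mathcal P$ is cut-free and the two factors may be non-circular.*
4. *The sequent $A\vdash B$ has circular proofs, and each of them contains a cut whose formula involves both $p$ and $q$.*

*Proof.* Items 1 to 3 combine Lemma 16 with Theorem 21. Item 4 also uses Corollary 15. ∎

## 5 Conclusion

**Summary of the paper.** Every first-order circular proof with separated cuts has a proof-relevant interpolation, and the two factors are again valid and circular. Ordinary validity is enough, because a parity automaton finds the side on which each branch is validated. The two remaining hypotheses are needed even for the existence of an interpolant. In particular, interpolation does not extend to all valid non-wellfounded proofs, and linear logic with fixed points, unlike the modal μ-calculus, lacks Craig interpolation.

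**Future works.** We do not know whether the size bound of Theorem 13 is optimal. We have not treated function symbols or equality. Bouncing validity [4] is also left open: its traces may change side at a crossing axiom, so our argument does not apply. Finally, one may ask which extensions of μMALL restore interpolation.

## A Appendix on Section 3

### A.1 Proof of Proposition 7

Let $N=\nu X.\,?X$ and $M=\mu Y.\,Y\,\&\,Y$. We describe one *round* of a proof of $\vdash\ ?N,?N,M$, from the conclusion upwards.

1. Apply $?\mathsf d$ and ν to each copy of $?N$. This gives the same sequent again.
2. Apply $?\mathsf c$ to each copy, obtaining a first and a second pair of copies.
3. Unfold $M$ and apply $\&$.
4. In the $i$-th premise, remove the $i$-th pair by $?\mathsf w$ and return to the root.

On any infinite branch, follow in each round the copy of $?N$ whose pair survives that round. The two members of this pair are the two copies of the next round, so this defines a trace. It consists of $?N$ and $N$, and unfolds $N$ in every round. The pre-proof is therefore a proof.

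Call an occurrence *persistent* if it has ancestors along the whole of every path that starts at its sequent. Any occurrence of $?N$ or $N$ loses all its ancestors after a suitable choice at the next $\&$ rule. So only occurrences of $M$ and $M\,\&\,M$ are persistent, and no trace starting from one of them unfolds a ν-formula.

Take any presentation as a tree with back-edges, and a strongly connected component $S$ that no edge leaves. Since every inference has a premise, $S$ contains a cycle.

*Trace manifolds.* The target of a back-edge is called a companion, and the cycle that the back-edge closes in the tree is called a basic cycle. A trace manifold [6, 18] provides a closed trace around each basic cycle of $S$. These traces agree at the companions, and one of them unfolds a ν-formula.

Each companion of $S$ thus has a distinguished occurrence. Every infinite path from a companion of $S$ is a concatenation of segments of basic cycles that run between companions [6, Lemma 7.1.8]. Gluing the corresponding pieces of traces shows that the distinguished occurrences are persistent. So none of the traces unfolds a ν-formula, a contradiction.

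*Strong validity.* This requires each infinite path to have a valid trace that eventually uses the same occurrence at all visits to the same vertex. Take a path that traverses every finite path of $S$ infinitely often. The occurrences eventually used by such a trace would be persistent, which gives the same contradiction. ∎

### A.2 Proof of Lemma 12

Let $\Sigma$ and $\Pi$ be the active and passive parts of the sequent at $u$. Let $\Sigma_i$ and $\Pi_i$ be the parts of the same colours at $u_i$. Put $J_i=I_{u_i}$ if the left side is active, and $J_i=I_{u_i}^\perp$ otherwise.

In the table, $\alpha_i$ stands for a pre-proof of $\vdash\Sigma_i,J_i$, and $\beta_i$ for a pre-proof of $\vdash J_i^\perp,\Pi_i$. The column "Active side" derives $\vdash\Sigma,H$, and the column "Passive side" derives $\vdash H^\perp,\Pi$. The rule $r$ acts on $\Sigma$ as it does in $U$, and the other rules introduce $H$ or $H^\perp$. These two derivations are $\lambda_u$ and $\rho_u$, in the order determined by the active side.

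Items 2 and 3 can be read off the table. We check the side conditions and item 1, writing $\gamma_i=\mathsf{Cut}(\alpha_i,\beta_i)$.

**Row 1.** Here $\Pi_1=\Pi$, and $r$ places no condition on its context. One commutation gives $r(\gamma_1)$.

**Row 2.** Here $\Pi_1=\Pi$, and the $\exists$ rule has witness $y$. The variable $y$ is not free in $\Sigma$, $\Pi$ or $\exists yJ_1$, so both $\forall$ rules are correct. A commutation and a principal step give

$$\mathsf{Cut}\big(r(\exists(\alpha_1)),\forall(\beta_1)\big)\to r\big(\mathsf{Cut}(\exists(\alpha_1),\forall(\beta_1))\big)\to r(\gamma_1).$$

**Row 3.** The context of $r$ consists of $?$-formulas and includes $\Pi=\Pi_1$. Since $?J_1$ is also a $?$-formula, both $!$ rules are correct. The passive derivation ends with $!$ on the cut formula, so

$$\mathsf{Cut}\big(r(?\mathsf d(\alpha_1)),!(\beta_1)\big)\to r\big(\mathsf{Cut}(?\mathsf d(\alpha_1),!(\beta_1))\big)\to r(\gamma_1).$$

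**Row 4.** Here $\Pi_1=\Pi_2=\Pi$. Put $\beta=\&(\beta_1,\beta_2)$. One commutation gives

$$r\big(\mathsf{Cut}(\oplus_1(\alpha_1),\beta),\ \mathsf{Cut}(\oplus_2(\alpha_2),\beta)\big),$$

and two principal steps give $r(\gamma_1,\gamma_2)$.

**Row 5.** Here $\Pi=\Pi_1,\Pi_2$. A principal step and two commutations give

$$
\begin{aligned}
\mathsf{Cut}\big(⅋(r(\alpha_1,\alpha_2)),\otimes(\beta_1,\beta_2)\big)
&\to\mathsf{Cut}\big(\mathsf{Cut}(r(\alpha_1,\alpha_2),\beta_2),\beta_1\big)\\
&\to\mathsf{Cut}\big(r(\alpha_1,\gamma_2),\beta_1\big)\ \to\ r(\gamma_1,\gamma_2).
\end{aligned}
$$

**Row 6.** Here $\Pi$ is empty, and $\mathsf{Cut}(\bot(r),1)\to r$.

**Row 7.** Both $\vdash\Sigma,0$ and $\vdash\top,\Pi$ are instances of the $\top$ rule. Commuting the first with the cut gives the original instance $\vdash\Sigma,\Pi$.

**Row 8.** Both derivations are the axiom $\vdash F^\perp,F$, and their cut reduces to that axiom. ∎

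## B Appendix on Section 4

### Proof of Lemma 18

The induction rule preserves truth because a least fixed point lies below every pre-fixed point. With the remarks after Definition 17, this settles the finitary system.

Now consider a non-wellfounded proof. Replace every formula by its skeleton, so that quantifier rules become repetitions with no principal formula.

**Marked formulas.** A *marking* of a formula attaches ordinals to some of its ν binders. We interpret marked binders by the approximants

$$[\![\nu^\alpha X.F]\!]=\inf_{\beta<\alpha}[\![F[\nu^\beta X.F/X]]\!].$$

These decrease with $\alpha$ and eventually equal the greatest fixed point. By monotonicity, marking a formula can only increase its value.

**A false branch.** Suppose the conclusion of the proof is false. We build an infinite branch together with a false marking of each of its sequents, starting from the unmarked conclusion.

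A false marked sequent cannot be the conclusion of $\mathsf{ax}$, $1$ or $\top$, because those sequents are true and marking increases values.

If the rule is not ν, let the premises inherit the marks of the conclusion, leaving cut formulas unmarked. The rule preserves truth for arbitrary values in $\mathbb M$, and unfolding a μ-formula does not change its value. So some premise is false, and we move to it.

If the rule is ν, its marked principal formula is $\nu^\alpha X.F'$ or $\nu X.F'$. Its value is the infimum of the values of $F'[\nu^\beta X.F'/X]$, taken over $\beta<\alpha$ in the first case and over all $\beta$ in the second. Since $⅋$ distributes over infima, some such $\beta$ makes the premise false. We choose one.

**Descent.** This branch has a valid trace, witnessed by some $N=\nu X.F$. We may assume that $X$ is not bound inside $F$, and that $N$ is a subformula of every formula of the trace.

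Consider a step where the trace unfolds $N$. It produces a marked formula $F'[N'/X]$ with $N'=\nu^\beta X.F'$. We claim that the marked formula at the next unfolding of $N$ on the trace is $N'$.

We show that, up to that next unfolding, every marked formula of the trace has the form $G'[N'/X]$, where the unmarked version $G$ of $G'$ does not have $N$ as a subformula. For any such $G$, the variable $X$ is free in $G$, because $G[N/X]$ does have $N$ as a subformula.

Initially $G=F$, which is smaller than $N$. For the inductive step there are two cases.

- If $G=X$, the marked formula is $N'$. It stays unchanged until it is unfolded, as claimed.
- If $G\ne X$, then $G[N/X]$ is strictly larger than $N$, so this step does not unfold $N$. The next marked formula is $G_1'[N'/X]$, where $G_1$ is $G$, an immediate subformula of $G$, or the unfolding of $G$. In the first two cases $N$ is not a subformula of $G_1$. In the third, each subformula of $G_1$ either is a subformula of $G$, or contains a copy of $G$ and so has $X$ free. Neither kind can be $N$, which has no free variable.

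This proves the claim. The ordinals chosen at successive unfoldings of $N$ on the trace therefore decrease strictly. By (V2) there are infinitely many such unfoldings, a contradiction. ∎
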